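\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title{\large $p$-walk dimensions as functions of $p$ on metric measure spaces}
\author{Claude}
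\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which functions $p\mapsto\beta_p$ on a compact interval $I\subseteq(1,+\infty)$ are the $p$-walk dimensions of a single $d_h$-Ahlfors regular space with the chain condition. Here we require the Poincar\'e inequality and the cutoff Sobolev inequality to hold, with uniform constants, for all $p$ in a neighborhood of $I$. Apart from $\beta_p\equiv p$ and $\beta_p\equiv d_h+p-1$, these are \emph{exactly} the functions of class $C^{1,\alpha}$, for some $\alpha>0$, that satisfy
$$p<\beta_p<d_h+p-1,\qquad\max\left\{0,\frac{\beta_p-d_h}{p-1}\right\}<\frac{\mathrm{d}\beta_p}{\mathrm{d}p}<\frac{\beta_p}{p}.$$
The construction also allows general scaling functions, and contains the realization theorem of Yang for one exponent $p$ as a special case.
\end{abstract}

\section{Introduction}

The diffusions on the Sierpi\'nski gasket and carpet obey sub-Gaussian heat kernel estimates. These involve two exponents, the volume exponent $d_h$ and the walk dimension $\beta_2$. Under volume doubling, such estimates are equivalent to a Poincar\'e inequality together with a cutoff Sobolev inequality \cite{BBK06}. Barlow \cite{Bar04} showed that $2\le\beta_2\le d_h+1$ is the only relation between the two exponents, using graphs modeled on the spaces of Laakso \cite{Laa00}. Murugan \cite{Mur24} extended this to general scaling functions.

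Both inequalities make sense for $p$-energies, and they define the $p$-walk dimension $\beta_p$. Yang \cite{Y1} proved that, under the chain condition, the possible values for one fixed $p>1$ are given by
\begin{equation}\label{eq_range}
p\le\beta_p\le d_h+p-1.
\end{equation}
More generally, he realized every pair of doubling scaling functions $\Phi,\Psi$ with
\begin{equation}\label{eq_Yang}
\frac1C\left(\frac Rr\right)^p\le\frac{\Psi(R)}{\Psi(r)}\le C\left(\frac Rr\right)^{p-1}\frac{\Phi(R)}{\Phi(r)}\quad\text{for }r\le R.
\end{equation}
Eriksson-Bique \cite{Eri26} has since shown that the cutoff Sobolev inequality follows from volume doubling, the Poincar\'e inequality and the capacity upper bound.

A fractal usually carries a $p$-energy for every $p$; see \cite{HPS04,MS25,AES25,Mur26}. Its natural invariant is therefore the function $p\mapsto\beta_p$. By \cite{Bau24,Shi25}, this function is continuous and non-decreasing, and $\beta_p/p$ is non-increasing. Yang \cite{Y2,Y3} recently proved two dichotomies: either $\beta_p\equiv p$ or $\beta_p/p$ is strictly decreasing, and either $\beta_p\equiv d_h+p-1$ or $(\beta_p-d_h)/(p-1)$ is strictly increasing. For the gasket, the last monotonicity is due to Kajino and Shimizu \cite{KS25}. In the other direction, $\beta_p-p$ does not depend on $p$ on the spaces of \cite{Y1}, and on the self-similar spaces of \cite{AES25} the function $\beta_p$ is computed from one finite graph. This leaves two questions.

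\vspace{5pt}
\noindent\textbf{Question 1:} What are the constraints on the function $p\mapsto\beta_p$? Must it be differentiable?

\vspace{5pt}
\noindent\textbf{Question 2:} Is every function that obeys these constraints realized on one space?
\vspace{5pt}

We answer both on compact intervals of exponents, for inequalities whose constants are uniform in $p$. Proposition \ref{prop_nec} shows that $\beta$ is of class $C^{1,\alpha}$ and bounds its derivative. Theorem \ref{thm_main} shows that there is no other constraint. Let us outline the proofs.

Firstly, we study the energy measure of one discrete $p$-harmonic function. The two inequalities at a nearby exponent $q$ give lower bounds for exponential moments of its growth across scales. An iteration then shrinks the range of the growth rate geometrically, which gives the regularity. This is analogous to the differentiability of the $L^q$-spectrum of quasi-Bernoulli measures, due to Heurteaux (see \cite{Heu07}), although no self-similarity is available here.

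Secondly, we build spaces by repeatedly replacing edges with finite graphs. The gluing and the averaging along Cantor sets are those of the Laakso-type spaces in \cite{CK15,AES25}. Our replacement graph depends on the edge, so that a cell can remember its history. The exponents obtained in this way form a convex set, and series-parallel graphs show that this set is dense among the admissible ones.

Thirdly, we show that this convex set has an interior point in the $C^{1,\alpha}$ norm, which turns approximation into equality. Each cell holds a guess $c$ for $p$ and imitates the prescribed function to first order at $c$. Wheatstone bridges that are balanced at $p=c$ divert the current away from wrong guesses, and the surviving guesses are refined.

The letters $C,c$ denote positive constants that may vary from line to line; in Section \ref{sec_open}, however, $c$ is the guess. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. We put $q'=q/(q-1)$.

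\section{Statement of main results}

We follow the framework of \cite{Y1,Y3}. A metric measure space $(X,d,m)$ is here complete, unbounded, locally compact and separable, and $m$ is a Radon measure with full support. The chain condition CC says that, for each $n$, any $x,y$ are joined by a chain of $n$ steps of length at most $Cd(x,y)/n$. A doubling function is a homeomorphism $\Phi$ of $[0,+\infty)$ with $\Phi(2r)\le C\Phi(r)$. The condition V$(\Phi)$ says that $m(B(x,r))\asymp\Phi(r)$.

A \emph{$p$-energy} is a dense subspace $\F\subseteq L^p(X;m)$ together with a seminorm $\E^{1/p}$ on it, subject to the following conditions.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $\F$ is complete for $\E^{1/p}+\|\cdot\|_{L^p}$, and $\F\cap C_c(X)$ is dense in $\F$ and in $C_c(X)$.
\item If $\varphi$ is $1$-Lipschitz and $\varphi(0)=0$, then $\varphi(f)\in\F$ and $\E(\varphi(f))\le\E(f)$ for $f\in\F$.
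\item $\E(f+g)=\E(f)+\E(g)$ if $f,g$ have compact support and $g$ is constant near $\mathrm{supp}(f)$.
\item $\E(f+g)+\E(f-g)\ge2(\E(f)^{1/(p-1)}+\E(g)^{1/(p-1)})^{p-1}$ if $p\le2$, and the reverse inequality holds if $p\ge2$.
\item For bounded $f,g\in\F$, we have $fg\in\F$ and $\E(fg)^{1/p}\le\|f\|_\infty\E(g)^{1/p}+\|g\|_\infty\E(f)^{1/p}$.
\end{enumerate}
By \cite[Theorem 2.4]{Sas26}, there are canonical energy measures $\Gamma(f)$, of total mass $\E(f)$, satisfying the chain and Leibniz rules. Each $\Gamma(\cdot)(A)^{1/p}$ is a seminorm, $\Gamma(f)$ vanishes on open sets where $f$ is constant, and $\E(f\vee g)\le\E(f)+\E(g)$. Writing $\E(f;g)=\frac1p\frac{\mathrm d}{\mathrm dt}\E(f+tg)|_{t=0}$, these rules give
\begin{equation}\label{eq_canon}
\int g\dd\Gamma(f)=\E(f;fg)-(p')^{1-p}\E(|f|^{p'};g),\qquad f,g\in\F\cap C_c(X).
\end{equation}

The Poincar\'e inequality PI$(\Psi)$ says that, for all balls $B=B(x,r)$ and all $f\in\F$,
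$$\int_B|f-f_B|^p\dd m\le C\Psi(r)\,\Gamma(f)(B(x,Ar)).$$
The cutoff Sobolev inequality CS$(\Psi)$ says that each ball $B(x,r)$ has a cutoff function $\phi\in\F$, with $0\le\phi\le1$, $\phi=1$ near $\overline{B(x,r)}$ and $\mathrm{supp}(\phi)\subseteq B(x,Ar)$, such that for all $f\in\F$,
$$\int_{B(x,Ar)}|\widetilde f|^p\dd\Gamma(\phi)\le C\,\Gamma(f)(B(x,Ar))+\frac{C}{\Psi(r)}\int_{B(x,Ar)}|f|^p\dd m.$$
Here $\widetilde f$ is a quasi-continuous modification of $f$. From \cite[Section 8]{Y1} we use that an a.e.\ inequality between quasi-continuous functions on an open set holds quasi-everywhere there, that a convergent sequence in $\F$ has a quasi-everywhere convergent subsequence, and that energy measures do not charge sets of zero capacity. For power functions we write V$(d_h)$, PI$(\beta_p)$ and CS$(\beta_p)$. The two inequalities hold \emph{uniformly} on a set of exponents if $C$ and $A$ do not depend on $p$.

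From now on, $I\subseteq(1,+\infty)$ is a compact interval of positive length.

\begin{definition}\label{def_adm}
Let $d_h\ge1$ and $\beta:I\to\mathbb R$. The pair $(d_h,\beta)$ is \emph{admissible} if $\beta_p\equiv p$, or $\beta_p\equiv d_h+p-1$, or $\beta\in C^{1,\alpha}(I)$ for some $\alpha>0$ and
\begin{equation}\label{eq_strict}
p<\beta_p<d_h+p-1,\qquad\max\left\{0,\frac{\beta_p-d_h}{p-1}\right\}<\frac{\mathrm d\beta_p}{\mathrm dp}<\frac{\beta_p}p\qquad\text{on }I.
\end{equation}
\end{definition}

Our main result is the following characterization.

\begin{theorem}\label{thm_main}
Let $d_h\ge1$ and $\beta:I\to\mathbb R$. The following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There are an extension of $\beta$ to an open interval $J\supseteq I$, a metric measure space satisfying \textup{CC} and \textup{V}$(d_h)$, and a $p$-energy on it for each $p\in J$, such that \textup{PI}$(\beta_p)$ and \textup{CS}$(\beta_p)$ hold uniformly on $J$.
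\item The pair $(d_h,\beta)$ is admissible.
\end{enumerate}
The space in \textup{(a)} can be taken to be geodesic.
\end{theorem}

The new constraints are contained in the next result.

\begin{proposition}\label{prop_nec}
Assume \textup{CC} and \textup{V}$(d_h)$. Let $J\subseteq(1,+\infty)$ be an open interval, and assume that for each $p\in J$ there is a $p$-energy satisfying \textup{PI}$(\beta_p)$ and \textup{CS}$(\beta_p)$.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item If $p\in J$ and $p<\beta_p<d_h+p-1$, then
$$\max\left\{0,\frac{\beta_p-d_h}{p-1}\right\}<\liminf_{q\to p}\frac{\beta_q-\beta_p}{q-p}\le\limsup_{q\to p}\frac{\beta_q-\beta_p}{q-p}<\frac{\beta_p}p.$$
\item If the inequalities hold uniformly on $J$, then on each compact subinterval of $J$, the function $\beta$ is of class $C^{1,\alpha}$ for some $\alpha>0$.
\end{enumerate}
\end{proposition}

For the converse, we may even use different admissible pairs at different scales.

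\begin{theorem}\label{thm_scale}
Let $(d_i,\beta^i)$, $1\le i\le k$, be admissible pairs on $I$. Let $\varrho_i:(0,+\infty)\to(0,+\infty)$ be non-decreasing functions with $\prod_i\varrho_i(r)=r$. Put
$$\Phi=\prod_i\varrho_i^{d_i},\qquad\Psi_p=\prod_i\varrho_i^{\beta^i_p}.$$
Then there are a geodesic metric measure space satisfying \textup{V}$(\Phi)$ and a $p$-energy on it for each $p\in I$, such that \textup{PI}$(\Psi_p)$ and \textup{CS}$(\Psi_p)$ hold uniformly on $I$.
\end{theorem}

\begin{remark}
Theorem \ref{thm_scale} contains \cite[Theorem 2.3]{Y1}. Suppose that \eqref{eq_Yang} holds. For large $s$, each of the functions $h=r^{p-1}\Phi/\Psi$ and $h=\Psi/r^p$ is comparable to $\sup_t h(t)\min\{1,(r/t)^s\}$. Let $\varrho_2$ and $\varrho_3$ be the $2s$-th roots of these two suprema, and let $\varrho_1=r/(\varrho_2\varrho_3)$. All three are non-decreasing. With $D=2s+1$, the pairs $(1,p)$, $(D,p)$ and $(D,D+p-1)$ give back $\Phi$ and $\Psi$ up to constants.
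\end{remark}

\begin{remark}
For $d_h>1$, the conditions \eqref{eq_strict} are open in $C^1(I)$ and hold for $\beta_p=p+(d_h-1)/2$. Hence the $p$-walk dimension need not be convex or concave, it can be nowhere twice differentiable, and no fixed $\alpha>0$ works in Proposition \ref{prop_nec}. By \cite[Theorem 4.6]{Shi25}, the critical exponent of the Besov spaces $B^{p,\cdot}$ on our space is $\beta_p/p$ for every $p\in I$.
\end{remark}

\begin{remark}
Uniformity is used in (a)$\Rightarrow$(b) only for the regularity of $\beta$. So for $C^{1,\alpha}$ functions, Theorem \ref{thm_main} also holds with the word ``uniformly'' removed. We do not determine the exact regularity when the constants depend on $p$ arbitrarily, nor the possible behavior at the ends of a non-compact interval.
\end{remark}

Section \ref{sec_nec} proves Proposition \ref{prop_nec}. Sections \ref{sec_space} and \ref{sec_energy} construct the spaces and their energies. Sections \ref{sec_dense} and \ref{sec_open} produce a dense set and an open set of exponents. Section \ref{sec_proof} completes the proofs of the two theorems.

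\section{Proof of Proposition \ref{prop_nec}}\label{sec_nec}

Put $\tau_q=\beta_q-d_h$, fix $p\in J$, and write $\tau=\tau_p$. Recall that \eqref{eq_range} holds by \cite[Proposition 2.1]{Y1}. The constants below depend only on those in CC and V$(d_h)$, on those in PI and CS for the exponents in use, and on a compact subinterval of $J$ containing these exponents.

Let $\V$ be a $1$-net of $X$, and join two of its points if their distance is at most $3$. This graph has bounded degree. By CC, its graph distance $|x-y|$ is comparable to $d(x,y)$. Let $D(x,r)=\{y:|x-y|\le r\}$, so that $\#D(x,r)\asymp r^{d_h}$ for $r\ge1$. For $f:\V\to\mathbb R$, let $f_D$ be its mean over $D$, and put
$$|\nabla f|(x)=\max_{y\sim x}|f(x)-f(y)|,\qquad E_q(f;D)=\sum_{x\in D}|\nabla f|(x)^q.$$

\begin{lemma}\label{lem_disc}
Let $q\in J$. There is $A\ge1$ such that, for all $x\in\V$, $r\ge1$ and $f$,
\begin{equation}\label{eq_dPI}
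\sum_{D(x,r)}|f-f_{D(x,r)}|^q\lesssim r^{\beta_q}E_q(f;D(x,Ar)).
\end{equation}
Moreover, there is $\phi:\V\to[0,1]$, equal to $1$ on $D(x,r)$, such that $\phi$ and $|\nabla\phi|$ vanish outside $D(x,Ar)$ and, for all $f$,
\begin{equation}\label{eq_dCS}
\sum_\V|f|^q|\nabla\phi|^q\lesssim E_q(f;D(x,Ar))+r^{-\beta_q}\sum_{D(x,Ar)}|f|^q.
\end{equation}
In particular, $E_q(\phi;\V)\lesssim r^{-\tau_q}$.
\end{lemma}

\begin{proof}
Enumerate $\V=\{z_j\}$, and let $\varphi_j$ be the cutoff function of $B(z_j,1)$. The functions $\chi_j=(\varphi_j-\max_{i<j}\varphi_i)_+$ form a partition of unity with $\E(\chi_j)\lesssim1$. We may assume that $f$ has finite support, and we set $\widehat f=\sum f(z_j)\chi_j$. For $z\in\V$ and any fixed $a$, both $\Gamma(\widehat f)(B(z,a))$ and the values of $|\widehat f-f(z)|^q$ on $B(z,a)$ are at most $CE_q(f;D(z,C))$. Thus PI for $\widehat f$ gives \eqref{eq_dPI}.

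Let $\varphi$ be the cutoff function of $B(x,Cr)$, and let $\phi(z)$ be its mean over $B(z,1)$. By PI, we have $|\nabla\phi|(z)^q\lesssim\min\{1,\Gamma(\varphi)(B(z,C))\}$. So the left side of \eqref{eq_dCS} is bounded by a constant times $\int|\widehat f|^q\dd\Gamma(\varphi)+E_q(f;D(x,Ar))$, with $\widehat f$ taken quasi-continuous. Now apply CS.
\end{proof}

For $\rho\ge1$, let $Z_\rho\subseteq\V$ be a maximal $\rho$-separated set. Let $\phi_z$ be the function of Lemma \ref{lem_disc} for $D(z,\rho)$, $z\in Z_\rho$. For $a:Z_\rho\to\mathbb R$, the interpolation $Pa=\sum a(z)\phi_z/\sum\phi_z$ satisfies
\begin{equation}\label{eq_interp}
|\nabla Pa|(y)\lesssim\Big(\osc_{Z_\rho\cap D(y,C\rho)}a\Big)\sum_z|\nabla\phi_z|(y).
\end{equation}

Fix $o\in\V$ and a large $R$. Let $U_1=D(o,R^2)$, and let $U_0$ be the union of the balls $D(x,R^2)$ with $|x-o|>10R^2$. Let $u:\V\to[0,1]$ minimize $\sum_{x\sim y}|u(x)-u(y)|^p$ subject to $u=i$ on $U_i$, and let $\mu(\{x\})=|\nabla u|(x)^p$. We only use radii between $1$ and $CR$, and no constant depends on $R$.

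Send a flow of size $|u(x)-u(y)|^{p-1}$ along each edge, towards the larger value of $u$. This flow has finite support, has no cycles, and is divergence free off $U_0\cup U_1$. Hence it is a finite sum of weighted paths from $U_0$ to $U_1$, along which $u$ increases. Let $F(D)$ be the total weight of the paths that meet $D$. For $D=D(x,r)$, we measure the size of $u$ in four ways:
\begin{align*}
a_r^1(x)&=\mu(D),&a_r^2(x)&=r^{-\tau}(\osc_Du)^p,\\
a_r^3(x)&=r^{-\tau}\big(|u-u_D|_D\big)^p,&a_r^4(x)&=r^{\tau/(p-1)}F(D)^{p'}.
\end{align*}
Let $\W_r(\lambda)$ be the set of positive functions with $W(x)\le W(y)(1+|x-y|/r)^\lambda$ for all $x,y$. With $N=3d_h$, put
$$M_r^i(x)=\max_y a_r^i(y)(1+|x-y|/r)^{-N},\qquad M_r=M^1_r.$$
Then $M^i_r\in\W_r(N)$, and $M_r$ is non-decreasing in $r$. Covering a ball by smaller balls and joining these along geodesics, we also get $M^i_{Cr}\lesssim M^i_r$ for each fixed $C$.

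\begin{lemma}\label{lem_four}
We have $M_r^i\asymp M_r$ for $i=2,3,4$.
\end{lemma}

\begin{proof}
It suffices to prove, for every $\eta>0$, that
\begin{gather}
a_r^3\le a_r^2\lesssim a^1_{Cr},\qquad a_r^4\lesssim a^1_{Ar},\label{eq_four1}\\
a_r^1\le\eta a^1_{3r}+C_\eta a^3_{6r},\qquad a_r^1\lesssim(a_r^4)^{1/p'}(a^2_{2r})^{1/p}.\label{eq_four2}
\end{gather}
Each path that meets $D=D(x,r)$ leaves $D(x,Ar)$. So $F(D)\lesssim\sum|\nabla u|^{p-1}|\nabla\phi|$, with $\phi$ from Lemma \ref{lem_disc}, and H\"older's inequality gives the bound on $a^4_r$. Since $u$ is monotone along paths, $\mu(D)\le2F(D)\osc_{D(x,2r)}u$, which is the last inequality.

For the other two, let $t_0=i$ if $D(x,3r)$ meets $U_i$, and $t_0=u_{D(x,3r)}$ otherwise. In the first case $U_i$ fills a fixed proportion of $D(x,6r)$. So in both cases
\begin{equation}\label{eq_t0}
\big(|u-t_0|_{D(x,3r)}\big)^p\lesssim r^\tau a^3_{6r}(x)\lesssim r^\tau a^1_{6Ar}(x).
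\end{equation}
Let $f=(u-t)_+$ with $t\ge t_0$, or $f=(t-u)_+$ with $t\le t_0$. Then $f$ is $p$-subharmonic at each point of $D(x,3r)$ where it is positive. For $D'=D(y,s)$ with $s\ge1$ and $3D':=D(y,3s)\subseteq D(x,3r)$, we claim that
\begin{equation}\label{eq_cacc}
E_p(f;D')\le\eta E_p(f;3D')+C_\eta s^{-\tau}(f_{3D'})^p.
\end{equation}
Let $\varepsilon$ be small. If $\varepsilon s<1$, the claim is trivial. Otherwise put $\rho=\varepsilon s$ and $w=Pa$, where $a$ takes values in $[0,1]$, is $(2/s)$-Lipschitz, equals $1$ on $D(y,4s/3)$ and vanishes outside $D(y,2s)$. Testing with $wf$ and using \eqref{eq_interp},
$$E_p(f;D')\lesssim\sum f|\nabla f|^{p-1}|\nabla w|\lesssim\varepsilon E_p(f;3D')+\varepsilon\sum_{z\in Z_\rho\cap D(y,5s/2)}\ \sum_\V f^p|\nabla\phi_z|^p.$$
By \eqref{eq_dCS} and \eqref{eq_dPI}, the inner sum is at most $CE_p(f;D(z,A^2\rho))+C_\varepsilon s^{-\tau}(f_{3D'})^p$. This proves \eqref{eq_cacc}. Taking $t=t_0$ gives the first inequality in \eqref{eq_four2}.

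We finish with a De Giorgi iteration. Fix $y\in D(x,r)$, and let $s_j=(3A)^{-j}r$ and $D_j=D(y,s_j)$, as long as $s_j\ge1$. Put
$$\sigma_j=2^{-j}\Big(|u-t_0|_{D_0}+(r^\tau\mu(D_0))^{1/p}\Big),\qquad t_{j+1}=t_j+K\sigma_j,\qquad f_j=(u-t_j)_+.$$
We show by induction that $(f_j)_{D_j}+(s_j^\tau E_p(f_j;D_j))^{1/p}\le\sigma_j$. If this holds for $j$, then $(f_j^p)_{3D_{j+1}}\lesssim\sigma_j^p$ by \eqref{eq_dPI}, and hence $(f_{j+1})_{3D_{j+1}}\lesssim K^{1-p}\sigma_j$. By \eqref{eq_cacc}, the quantity for $j+1$ is at most $(C\eta^{1/p}+C_\eta K^{1-p})\sigma_j$. This is at most $\sigma_{j+1}$ if $\eta$ is small and then $K$ is large. The last ball $D_j$ has bounded cardinality, so $u(y)\le t_0+C\sigma_0$. The lower bound is symmetric, and \eqref{eq_t0} gives $a_r^2\lesssim a^1_{Cr}$.
\end{proof}

Let $S_r^i=\{x:a^i_{2r}(x)\ge c_1M_r(x)\}$, where $c_1$ is a small constant.

\begin{lemma}\label{lem_sum}
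For $W\in\W_r(d_h)$ and $1\le i\le4$, we have
$$\int W\dd\mu\asymp r^{-d_h}\sum_\V WM_r\asymp r^{-d_h}\sum_{S_r^i}WM_r.$$
\end{lemma}

\begin{proof}
We have $a^i_r(y)\lesssim a^i_{2r}(y')$ for $y'\in D(y,r)$. By Lemma \ref{lem_four},
$$M_r(x)\lesssim r^{-d_h}\sum_ya^i_{2r}(y)(1+|x-y|/r)^{-N}.$$
Since $N>2d_h$, this gives $\sum WM_r\lesssim\sum Wa^i_{2r}$. Also $a^i_{2r}\lesssim M_r$. The case $i=1$ is the first comparison. The second follows because the points outside $S^i_r$ contribute at most $c_1\sum WM_r$ to $\sum Wa^i_{2r}$.
\end{proof}

The other exponents enter only through the next lemma. Put
$$H(p,q)=\frac{p\tau_q-q\tau_p}{q-p}=p\,\frac{\tau_q-\tau_p}{q-p}-\tau_p.$$
The numbers $q/p-1$ and $q'/p'-1$ have opposite signs, and their absolute values have ratio $q-1$.

\begin{lemma}\label{lem_two}
Let $q\in J\setminus\{p\}$ and $s\in\{q/p-1,\,q'/p'-1\}$, with $|s|\le1/12$. For $1\le\rho\le r\le R$ and $W\in\W_r(d_h/2)$, we have
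$$\int W(M_\rho/M_r)^s\dd\mu\gtrsim(\rho/r)^{sH(p,q)}\int W\dd\mu.$$
\end{lemma}

\begin{proof}
All sums over $z$ run over $Z_\rho\cap D(x,Cr)$. Let $D=D(x,2r)$, and let $v=P(u|_{Z_\rho})$ be the interpolation for the exponent $q$. Then $|u-v|(y)\le\osc_{D(y,C\rho)}u$. Applying \eqref{eq_dPI} and \eqref{eq_interp} to $v$, and using $\tau_q>-d_h$, we obtain
$$\big(|u-u_D|_D\big)^q\lesssim(r/\rho)^{\tau_q}\sum_z\big(\osc_{D(z,C\rho)}u\big)^q.$$

Next, let $\phi$ be the function of Lemma \ref{lem_disc} for $q$ and $D(x,4r)$. Let $b(z)$ be the largest value of $|\phi_{D(z,\rho)}-\phi_{D(z',\rho)}|$ over $z'\in Z_\rho\cap D(z,3\rho)$. By \eqref{eq_dPI}, we have $\sum b(z)^q\lesssim(\rho/r)^{\tau_q}$. If a path meets $D$, then the sum of $b(z)$ over the balls $D(z,\rho)$ that it meets is at least $1$. So $F(D)\le\sum b(z)F(D(z,\rho))$, and
$$F(D)^{q'}\lesssim(\rho/r)^{\tau_q/(q-1)}\sum_zF(D(z,\rho))^{q'}.$$

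Write $H=H(p,q)$. For $s=q/p-1$ we have $sH=\tau_q-\tau q/p$. For $s=q'/p'-1$ we have $sH=q'(\tau/p-\tau_q/q)$. By Lemma \ref{lem_four}, the two displays therefore give
$$M_r(x)^{1+s}\lesssim(r/\rho)^{sH}\rho^{-d_h}\sum_{y\in D(x,Cr)}M_\rho(y)^{1+s},$$
for $x\in S^3_r$ in the first case and for $x\in S^4_r$ in the second. Multiply by $r^{-d_h}W(x)M_r(x)^{-s}$ and sum over these $x$. Now apply Lemma \ref{lem_sum} to $W$ at scale $r$, and to $W(M_\rho/M_r)^s\in\W_\rho(d_h)$ at scale $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_nec} (1)]
We find $\varepsilon>0$ such that, for all small $s>0$ and along a sequence $R\to+\infty$,
\begin{equation}\label{eq_moments}
\frac{\int M_1^s\dd\mu}{\int M_R^s\dd\mu}\lesssim R^{-s(h_0+\varepsilon)}\quad\text{for }h_0\in\Big\{-\tau,\frac\tau{p-1}\Big\},\qquad\frac{\int M_1^{-s}\dd\mu}{\int M_R^{-s}\dd\mu}\lesssim R^{s(d_h-\varepsilon)}.
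\end{equation}
Lemma \ref{lem_two}, with $\rho=1$, $r=R$ and $W=M_R^{\pm s}$, then gives $h_0+\varepsilon\le H(p,q)\le d_h-\varepsilon$ for $q$ near $p$. This is the assertion.

Firstly, let $G_r=r^\tau M^2_r$ if $h_0=-\tau$, and $G_r=r^{-\tau/(p-1)}M_r^4$ if $h_0=\tau/(p-1)$. Then $G_r\asymp r^{-h_0}M_r$, and $G_r$ is non-decreasing in $r$. Let $\rho=r/n$ with $n$ large, let $x\in S^4_r$, and let $z$ range over $Z_\rho\cap D(x,4r)$. In the maximum defining $M_\rho(z)$, the points outside $D(x,8r)$ contribute at most $Cn^{-N}M_r(x)$. Bounding the rest of the maximum by a sum, we get
$$\sum_zM_\rho(z)\lesssim\mu(D(x,Cr))+n^{d_h-N}M_r(x)\lesssim M_r(x).$$
A path that meets $D(x,2r)$ meets at least $cn$ of the balls $D(z,\rho)$. So $\sum_zF(D(z,\rho))\gtrsim nF(D(x,2r))$. This remains true if we discard the $z$ with $F(D(z,\rho))<cn^{-d_h}F(D(x,2r))$. Hence one of the remaining $z$ satisfies
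$$\frac{M_\rho(z)}{F(D(z,\rho))}\lesssim\frac1n\,\frac{M_r(x)}{F(D(x,2r))}.$$
By Lemma \ref{lem_four} and the choice of $x$, this gives $M_\rho(z)\lesssim n^{\tau-p}M_r(x)$. Since $\tau<p-1$, we have $\tau-p+h_0<0$. So we can fix $n$ such that $G_\rho\le G_r/2$ on $D(z,A\rho)$. By \eqref{eq_four1}, we have $\mu(D(z,A\rho))\ge c_nM_r(x)$. Therefore
$$\int_{D(x,Cr)}(G_r^s-G_\rho^s)\dd\mu\ge c_ns\,G_r(x)^sM_r(x).$$
Summing over $x\in S^4_r$ with Lemma \ref{lem_sum} gives $\int G_\rho^s\dd\mu\le(1-c_ns)\int G_r^s\dd\mu$. Iteration proves the first part of \eqref{eq_moments}.

Secondly, by \cite{Chr90} there are $\kappa>1$ and nested partitions $\mathcal D_j$ of $\V$, $j\ge0$, whose cells have diameter at most $C\kappa^j$ and cardinality comparable to $\kappa^{jd_h}$. Put $r=\kappa^j$. Since $\mu(Q)\lesssim M_r$ on $Q\in\mathcal D_j$, Lemma \ref{lem_sum} gives
$$\Sigma_j:=\sum_{Q\in\mathcal D_j}\mu(Q)^{1-s}(\#Q)^s\asymp r^{sd_h}\int M_r^{-s}\dd\mu.$$
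Let $n=\kappa^k$ and $x\in S^2_r$. Along a geodesic we find a ball of radius $r/n$ on which the oscillation of $u$ is at least $cn^{-1}\osc_{D(x,2r)}u$. By \eqref{eq_four1}, some $Q'\in\mathcal D_{j-k}$ within distance $Cr$ of $x$ has $\mu(Q')\gtrsim n^{\tau-p}M_r(x)$. Let $Q\in\mathcal D_j$ contain $Q'$, so that $c_nM_r(x)\le\mu(Q)\lesssim M_r(x)$. Since $\tau-p>-d_h$, we can fix $k$ such that
$$\frac{\mu(Q')}{\mu(Q)}\ge\frac{\#Q'}{\#Q}+c_n.$$
For $s\le1/2$, we have $a^{1-s}b^s\le(1-s)a+sb-s(\sqrt a-\sqrt b)^2$. Hence splitting a cell never increases its contribution to $\Sigma_j$, and splitting $Q$ multiplies it by at most $1-c_ns$. By Lemma \ref{lem_sum}, the cells $Q$ found in this way carry a fixed proportion of $\Sigma_j$. Thus $\Sigma_{j-k}\le(1-c_ns)\Sigma_j$, and the second part of \eqref{eq_moments} follows. In both parts we may take $R$ to be a large power of $\kappa$, by monotonicity in the scale.
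\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_nec} (2)]
Let $p$ lie in a compact subinterval of $J$. For $1\le\rho\le r\le R$, put $S=\log(M_r/M_\rho)$ and $\ell=\log(r/\rho)$. Let $\mathbb E_W$ be the expectation under the normalization of $W\mu$. For small $\sigma>0$, choose $q>p$ such that the larger of the two values of $|s|$ in Lemma \ref{lem_two} is $\sigma$, and put $H_\sigma=H(p,q)$. That lemma and Jensen's inequality give a uniform $c_0\in(0,1)$ with
\begin{equation}\label{eq_lowmom}
\mathbb E_We^{\pm\sigma(S-H_\sigma\ell)}\ge c_0.
\end{equation}
Say that $(\delta,h_-,h_+)$ is \emph{good} if, for all large $R$, all $\rho\le r\le R$ and all $W\in\W_r(N\delta)$,
$$\mathbb E_We^{\delta(S-h_+\ell)}\le3,\qquad\mathbb E_We^{-\delta(S-h_-\ell)}\le3.$$
Since $0\le S\le C_1(1+\ell)$, the triple $(\delta_0,0,C_1)$ is good for a small uniform $\delta_0$.

Fix $A_1\ge1$ with $c_0e^{A_1/2}\ge2$. There are $K\ge3A_1$ and $\kappa\in(0,1/2)$ such that, for any random variable $Y$,
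\begin{equation}\label{eq_compact}
\mathbb Ee^{-KY}\le3,\quad\mathbb Ee^{K(Y-1)}\le3,\quad\mathbb Ee^{A_1Y}\ge2\quad\Longrightarrow\quad\mathbb Ee^{-Y}\le e^{-\kappa}.
\end{equation}
Otherwise, letting $K\to+\infty$ and $\kappa\to0$, we would obtain a limit law on $[0,1]$ with $\mathbb Ee^{-Y}\ge1$ and $\mathbb Ee^{A_1Y}\ge2$, which is impossible.

Let $(\delta,h_-,h_+)$ be good, with $\delta\le\delta_0$. Put $\omega=h_+-h_-$, $\delta'=\delta/K$, $\sigma=A_1\delta'$ and $\ell_0=1/(\omega\delta')$. Suppose that $H_\sigma\le(h_-+h_+)/2$. We claim that $(\delta',h_-,h_+')$ is good, where $h'_+=h_+-\kappa\omega$. The bound involving $h_-$ follows from Jensen's inequality. For the other, let first $\ell=\ell_0$ and $W\in\W_r(N\delta)$. By goodness and \eqref{eq_lowmom}, the variable $Y=\delta'(h_+\ell_0-S)$ satisfies the hypotheses of \eqref{eq_compact}. Hence
$$\mathbb E_We^{\delta'(S-h'_+\ell_0)}\le1.$$
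For $\ell\le\ell_0$, Jensen's inequality gives $\mathbb E_We^{\delta'(S-h'_+\ell)}\le3^{1/K}e^\kappa\le3$. For general $\ell$ and $W\in\W_r(N\delta')$, apply these two bounds successively at the scales $r_j=re^{-j\ell_0}$, with the weights
$$W(M_r/M_{r_j})^{\delta'}\in\W_{r_j}(3N\delta')\subseteq\W_{r_j}(N\delta).$$
This proves the claim. If $H_\sigma>(h_-+h_+)/2$, the symmetric argument raises $h_-$ by $\kappa\omega$.

We obtain nested intervals of length $C_1(1-\kappa)^j$ that are good for $\delta_j=K^{-j}\delta_0$. Let $h(p)$ be their common point. If $|q-p|\le c\delta_j$, then Lemma \ref{lem_two} with $\ell\to+\infty$ shows that $H(p,q)$ lies in the $j$-th interval. Therefore
$$|H(p,q)-h(p)|\lesssim|p-q|^\alpha$$
for $q$ near $p$, where $\alpha\in(0,1)$ is defined by $K^{-\alpha}=1-\kappa$. So $q\mapsto\tau_q$ is differentiable at $p$, with derivative $(h(p)+\tau_p)/p$. Since $H$ is symmetric, $h$ is $\alpha$-H\"older.
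\end{proof}

\section{Construction of the spaces}\label{sec_space}

A \emph{generator} of type $(g,L,N)$ is a finite connected multigraph $G$ with two vertices of degree one, called poles, at distance $L\ge3$. Its edges carry real weights $\lambda(e)\ge1$ with $\sum\lceil\lambda(e)\rceil\le N$, and both pole edges have the integer weight $g$. For conductances $c(e)>0$, let $\Cp_p(G;c)$ be the minimum of $\sum c(e)|\Delta_ef|^p$ over functions equal to $0$ and $1$ at the poles. Here $\Delta_ef$ is the difference of $f$ along $e$. Capacities add in parallel, and their powers $\Cp_p^{-1/(p-1)}$ add in series.

\begin{definition}
A \emph{cascade} consists of a bounded sequence of types $(g_n,L_n,N_n)$, $n\in\mathbb Z$, and of sets of states $S_n$. Each $s\in S_n$ has a generator $G_s$ of type $(g_n,L_n,N_n)$, whose edges $e$ carry labels $s(e)\in S_{n+1}$, and has numbers $c_p(s)>0$, $p\in I$. We require:
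\begin{enumerate}[label=\textup{(C\arabic*)},itemsep=0pt]
\item $c_p(s)=\Cp_p\big(G_s;\lambda(e)c_p(s(e))\big)$ for all $s$ and $p$;
\item there are $s_n\in S_n$, $n\in\mathbb Z$, such that $s_{n+1}$ labels a non-pole edge of $G_{s_n}$.
\end{enumerate}
Let $r_0=v_0=1$, $r_{n+1}=r_n/L_n$ and $v_{n+1}=v_n/N_n$. The cascade \emph{realizes} $(\Phi,\Psi_p)$ if
$$v_n\asymp\Phi(r_n),\qquad c_p(s)\asymp\Phi(r_n)/\Psi_p(r_n),$$
uniformly in $n$, $s\in S_n$ and $p\in I$.
\end{definition}

Let $\mathcal R$ be the set of pairs $(d_h,\tau)$, with $\tau:I\to\mathbb R$, such that some cascade realizes $(r^{d_h},r^{d_h+\tau_p})$. Using one generator $G$ everywhere, we get
\begin{equation}\label{eq_single}
\left(\frac{\log N}{\log L},\ -\frac{\log\Cp_p(G;\lambda)}{\log L}\right)\in\mathcal R.
\end{equation}

\begin{lemma}\label{lem_mix}
If $(d_i,\beta^i-d_i)\in\mathcal R$ for $1\le i\le k$, then a cascade realizes the functions $(\Phi,\Psi_p)$ of Theorem \ref{thm_scale}. In particular, $\mathcal R$ is convex. Moreover, if $(d_h,\tau)\in\mathcal R$ and $d\ge d_h$, then $(d,\tau)\in\mathcal R$.
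\end{lemma}

\begin{proof}
Note that $1\le\varrho_i(R)/\varrho_i(r)\le R/r$ for $r\le R$. Define $n_i(t)$ by $r^i_{n_i(t)}\ge\varrho_i(t)>r^i_{n_i(t)+1}$, where the superscript refers to the $i$-th cascade. List the vectors $(n_i(t))_i$ as $t$ decreases from $+\infty$ to $0$, inserting intermediate vectors so that one coordinate increases by one at each step. These vectors are the levels of a new cascade, whose states are tuples of states. At each level we use the generator of the coordinate that increases, and its labels change only that coordinate. Let $c_p$ be the product of the values of the coordinates. Then (C1) holds by homogeneity, and (C2) is inherited. At the level of $t$ we have $r_n\asymp\prod_i\varrho_i(t)=t$, and the required estimates follow.

The choice $\varrho_i=r^{\theta_i}$ gives convexity. Replacing $N_n$ by $N_nL_n$ increases $d_h$ by one and keeps $\tau$. With convexity, this gives the last assertion.
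\end{proof}

For the rest of this section and in the next, fix a cascade that realizes $(\Phi,\Psi_p)$. We assume that these functions are doubling, uniformly in $p$, and that $\Psi_p(r)/r$ is non-decreasing.

We construct graphs $X_n$. Each edge $e$ of $X_n$ has a state $s\in S_n$ and a factor $\kappa\in[1/2,2]$, and its conductance is $c(e)=\kappa c_p(s)$. To pass to $X_{n+1}$, split each vertex $v$ into $g_n$ vertices $(v,i)$. Then replace each edge $e=\{v,v'\}$ by a copy of $G_s$, modified as follows.
\begin{itemize}[itemsep=0pt]
\item The pole edge at $v$ becomes $g_n$ \emph{terminal} edges with factor $\kappa$, one ending at each $(v,i)$. The same is done at $v'$.
\item Any other edge, of weight $\lambda$, becomes $k\in\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$ parallel edges with factor $\kappa\lambda/k$. One of the two choices keeps the factor in $[1/2,2]$.
\item Pendant edges, with any state and factor $1$, are attached at an inner vertex to bring the number of edges to $N_n$.
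\end{itemize}
The new edges are the \emph{children} of $e$, and those in the first two groups take their labels as states. Notice that the graphs do not depend on $p$.

By (C2), there are edges $e^*_n$ with states $s_n$ such that $e^*_{n+1}$ is a non-terminal child of $e^*_n$. Here the factors for $n<0$ are chosen backwards, by the same rounding. Let $X_n$ be the increasing union, as $k\to-\infty$, of the graphs formed by the descendants of $e_k^*$ at level $n$. These graphs are infinite and connected, and have uniformly bounded degree.

Let $\Omega$ be the set of sequences $\omega=(e_n)_{n\in\mathbb Z}$ in which $e_{n+1}$ is a child of $e_n$. Let $[e]\subseteq\Omega$ be the compact set of sequences through $e$. The graph distances satisfy $d_{n+1}((v,i),(v',i'))=L_nd_n(v,v')$ for $v\ne v'$, and the generators have bounded size. Hence $d(\omega,\omega')=\lim_nr_nd_n(e_n,e_n')$ exists, and
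\begin{equation}\label{eq_dist}
|d(\omega,\omega')-r_nd_n(e_n,e'_n)|\le Cr_n.
\end{equation}
Let $X$ be the quotient of $\Omega$ by the relation $d=0$, and let the \emph{cell} $X_e$ be the image of $[e]$. Let $m$ be the image of the measure $\widehat m$ that gives mass $v_n$ to $[e]$ for each edge $e$ of $X_n$.

By \eqref{eq_dist}, cells of level $n$ have diameter at most $Cr_n$, and a ball of radius $r_n$ meets boundedly many of them. So closed balls are compact and V$(\Phi)$ holds. Also by \eqref{eq_dist}, $X$ is unbounded and has approximate midpoints. Thus $(X,d,m)$ is a geodesic metric measure space.

\section{$p$-energies on the spaces}\label{sec_energy}

\begin{proposition}\label{prop_energy}
For each $p\in I$ there is a $p$-energy on $(X,d,m)$, and \textup{PI}$(\Psi_p)$ and \textup{CS}$(\Psi_p)$ hold uniformly on $I$.
\end{proposition}

\begin{proof}
Put $c_n=\Phi(r_n)/\Psi_p(r_n)$, so that $c(e)\asymp c_n\asymp c_{n+1}$ at level $n$. Give $\mathcal U_n=\prod_{k\ge n}\{1,\dots,g_k\}$ the uniform probability measure. For a vertex $v$ of $X_n$ and $\mathbf u\in\mathcal U_n$, the vertices $(v,u_n),((v,u_n),u_{n+1}),\dots$ determine a point $v_{\mathbf u}\in X$. For $f\in C_c(X)$ and an edge $e=\{v,v'\}$ of $X_n$, put
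$$D_e(f)=c(e)\int_{\mathcal U_n}|f(v_{\mathbf u})-f(v'_{\mathbf u})|^p\dd\mathbf u,\qquad\E_n(f)=\sum_eD_e(f).$$
Apply (C1) for each fixed $\mathbf u$, with the poles placed at $(v,u_n)$ and $(v',u_n)$, and integrate. This shows that $D_e(f)$ is at most the sum of $D_{e'}(f)$ over the children $e'$ of $e$. So $\E_n$ increases to a limit $\E$. Let $\mathcal C=\{f\in C_c(X):\E(f)<+\infty\}$. For $f\in\mathcal C$, the limits of the sums over the descendants of $e$ define a measure $\widehat\Gamma(f)$ on $\Omega$. Let $\Gamma(f)$ be its image on $X$.

Firstly, we construct cutoff functions. Take a finitely supported function $\phi$ on the vertices of $X_n$, with $|\phi|\le1$. Extend it level by level, giving $(v,i)$ the value at $v$ and using the minimizer in (C1) inside each generator. This preserves the energy of each edge. The whole current passes through a pole edge, so a terminal child $e'$ of an edge $e$ of level $k$ satisfies
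$$g_kc(e')|\Delta_{e'}\phi|^{p-1}=c(e)|\Delta_e\phi|^{p-1}.$$
Thus each pole edge takes a fixed proportion of $|\Delta_e\phi|$. By the maximum principle, there is a uniform $\vartheta<1$ such that $|\Delta_{e'}\phi|\le\vartheta|\Delta_e\phi|$ for all children $e'$. The display also gives
\begin{equation}\label{eq_terminal}
c(e)\le\vartheta^{p-1}g_kc(e')\quad\text{for terminal children }e'.
\end{equation}
It follows that $\phi$ extends to a function in $\mathcal C$, with
\begin{equation}\label{eq_cut}
\widehat\Gamma(\phi)([e])\lesssim\vartheta^{p(k-n)}c_k\quad\text{for edges }e\text{ of level }k\ge n.
\end{equation}
The multiples of such functions are dense in $C_c(X)$.

Secondly, we prove a trace inequality. Let $\overline f(v)=\int f(v_{\mathbf u})\dd\mathbf u$, and let $\overline f(e)$ be its value at a fixed endpoint of $e$. Jensen's inequality gives $c(e)|\Delta_e\overline f|^p\le D_e(f)$, and $\overline f(v)$ is the mean of the values $\overline f((v,i))$. The children of $e$ form a connected graph of bounded size. Hence $|\overline f(e')-\overline f(e)|^p\lesssim\widehat\Gamma(f)([e])/c_k$ for a child $e'$ of an edge $e$ of level $k$. Since $\overline f(e_k)\to f(\omega)$, Minkowski's inequality gives, for $e$ of level $n$ and any finite measure $\nu$ on $[e]$,
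\begin{equation}\label{eq_trace}
\|f-\overline f(e)\|_{L^p(\nu)}\lesssim\widehat\Gamma(f)([e])^{1/p}\sum_{k\ge n}\Big(c_k^{-1}\max_{e'\text{ of level }k}\nu([e'])\Big)^{1/p}.
\end{equation}
With $\nu=\widehat m$, we have $v_k/c_k\asymp\Psi_p(r_k)$, and so
\begin{equation}\label{eq_cellPI}
\int_{[e]}|f-\overline f(e)|^p\dd\widehat m\lesssim\Psi_p(r_n)\widehat\Gamma(f)([e]).
\end{equation}
Let $r_{n+1}<r\le r_n$. By \eqref{eq_dist}, all edges of level $n$ whose cells meet $B(x,2r)$ lie in a ball of bounded radius in $X_n$. Comparing the values $\overline f(e)$ along paths in this ball, we obtain PI$(\Psi_p)$ on $\mathcal C$.

Let $\phi$ be the extension of the indicator function of the endpoints of these edges. It equals $1$ on $B(x,2r)$ and is supported in $B(x,Cr)$. Taking $\nu=\widehat\Gamma(\phi)$ in \eqref{eq_trace}, and using \eqref{eq_cut} and \eqref{eq_cellPI}, we get
$$\int_{[e]}|f|^p\dd\widehat\Gamma(\phi)\lesssim\widehat\Gamma(f)([e])+c_n|\overline f(e)|^p\lesssim\widehat\Gamma(f)([e])+\frac1{\Psi_p(r_n)}\int_{[e]}|f|^p\dd\widehat m.$$
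Summing over $e$ gives CS$(\Psi_p)$ on $\mathcal C$. All the constants are uniform in $p\in I$.

Thirdly, we close the form. Let $v$ be an endpoint of an edge $e$ of level $n$, and let $k\ge n$. The points $v_{\mathbf u}$ are distributed equally among $g_n\cdots g_{k-1}$ terminal descendants of $e$ of level $k$. By \eqref{eq_terminal}, each has probability at most $C\vartheta^{(p-1)(k-n)}c_k/c_n$. Applying \eqref{eq_trace} and \eqref{eq_cellPI} to each of them gives
\begin{equation}\label{eq_fiber}
\int_{\mathcal U_n}|f(v_{\mathbf u})|^p\dd\mathbf u\le C_{n,k}\int_{X_e}|f|^p\dd m+Cc_n^{-1}\vartheta^{(p-1)(k-n)}\E(f).
\end{equation}
So if $f_j\in\mathcal C$ is $\E$-Cauchy and tends to $0$ in $L^p$, then its values at the points $v_{\mathbf u}$ tend to $0$ in $L^p(\mathcal U_n)$. Hence $\E_n(f_j)\le\liminf_i\E(f_j-f_i)$ for all $n$, and $\E(f_j)\to0$. The completion $\F$ of $\mathcal C$ is therefore a subspace of $L^p$. The measures $\Gamma(f)$, the values $f(v_{\mathbf u})$, the identity $\E=\lim\E_n$ and \eqref{eq_fiber} extend to $\F$ by continuity.

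Clarkson's inequality holds for each $\E_n$, hence for $\E$, and $\F$ is reflexive. Conditions (2) and (5) for a $p$-energy are clear on $\mathcal C$, and they pass to $\F$ by weak compactness. By \eqref{eq_fiber}, if $f\in\F$ is a.e.\ constant on $X_e$, then its values $f(v_{\mathbf u})$ at both endpoints equal this constant. So for $f,g$ as in condition (3), we have $\E_n(f+g)=\E_n(f)+\E_n(g)$ for large $n$. Thus $(\E,\F)$ is a $p$-energy.

For $f,g\in\mathcal C$, convexity gives $\E(f;g)=\lim\E_n(f;g)$. By uniform continuity of $f$ and $g$, the difference $\E_n(f;fg)-(p')^{1-p}\E_n(|f|^{p'};g)$ tends to $\int g\dd\Gamma(f)$. So $\Gamma$ is the canonical energy measure, by \eqref{eq_canon}. Finally, PI and CS extend from $\mathcal C$ to $\F$ by density, using quasi-everywhere convergence and Fatou's lemma for CS.
\end{proof}

\section{A dense set of exponents}\label{sec_dense}

\begin{proposition}\label{prop_dense}
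Let $0<\alpha<\alpha_1<1$, and let $\beta\in C^{1,\alpha_1}(I)$ satisfy \eqref{eq_strict}. Then $\beta-d_h$ is a limit in $C^{1,\alpha}(I)$ of functions $\tau^\sharp$ with $(d_h,\tau^\sharp)\in\mathcal R$.
\end{proposition}

\begin{proof}
Extend $\tau=\beta-d_h$ by its tangent lines to a compact neighborhood $I'$ of $I$ on which \eqref{eq_strict} still holds. Call a line $\ell(x)=a(x-1)-b$ \emph{allowed} if $a>0$, $b>0$ and $a+b<d_h$. The second part of \eqref{eq_strict} says that the tangents of $\tau$ are allowed. It also implies that $\tau$ and $\tau/(x-1)$ are strictly increasing and that $(\tau+d_h)/x$ is strictly decreasing. So the chords of $\tau$ are allowed as well. By the first part, there are allowed lines $\ell^0,\ell^*$ of slope $1$ with $\ell^0<\tau<\ell^*$ on $I'$. All these lines form a compact set. Choose $s_0>0$ so small that $I+[-s_0,s_0]\subseteq I'$ and that $x\mapsto\ell(x+s)$ is allowed for each of them and all $|s|\le s_0$.

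For $x_j\in I'$, let $\ell_j^\pm$ have the largest and the smallest slope among the chords and the tangent through $(x_j,\tau(x_j))$. Then $\max\{\ell_j^+,\ell_j^-\}\ge\tau$ on $I'$, with equality at $x_j$. So for a finite and sufficiently dense set of points $x_j$, the function
$$F=\min\Big\{\ell^*,\ \min_j\max\{\ell^0,\ell_j^+,\ell_j^-\}\Big\}$$
is as close to $\tau$ as we wish, uniformly on $I'$.

Let $M$ be large and $|s|\le s_0$. Represent a line $\ell$ by a path of $\lceil e^{Ma}\rceil$ edges of weight $e^{M(b-as)}$. Its capacity is $e^{-M\ell(p+s)}\xi^{1-p}$, where $\xi\in[1,2]$ does not depend on $s$ or $p$. Connect these paths in series for each maximum in $F$, and in parallel for each minimum. Add two pole edges of weight $\lceil e^{Mb_0}\rceil$, where $\ell^0(x)=x-1-b_0$. Since $-b_0<F$, the result is a generator $G_{M,s}$ with
$$-\log\Cp_p(G_{M,s};\lambda)=MF(p+s)+Q_M(p+s,p).$$
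Here $Q_M(x,p)$ and its first two derivatives in the second variable are bounded, uniformly in $M$ and $x$. Indeed, when the dominant exponential is factored out in the series or the parallel law, what remains is a finite sum. Its coefficients are of the form $e^{-y}$ or $e^{-y/(p-1)}$, where $y\ge0$ depends only on $M$ and $x$, and one of them equals $1$.

The poles are at distance $L=\lceil e^M\rceil+2$, and $\sum\lceil\lambda(e)\rceil\le L^{d_h}$ for large $M$. By \eqref{eq_single} and Lemma \ref{lem_mix}, the function $\tau_{M,s}=-\log\Cp_p(G_{M,s};\lambda)/\log L$ belongs to the convex set $\{\tau^\sharp:(d_h,\tau^\sharp)\in\mathcal R\}$. Let $\chi$ be a smooth probability density supported in $(-s_0,s_0)$. Then
$$\int\chi(s)\tau_{M,s}(p)\dd s=\frac M{\log L}\int\chi(x-p)\Big(F(x)+\frac{Q_M(x,p)}M\Big)\dd x$$
lies in the $C^2(I)$-closure of that set. As $M\to+\infty$, it converges in $C^2(I)$ to $\int\chi(x-p)F(x)\dd x$. Now let $F\to\tau$ uniformly, and then let $\chi$ tend to the Dirac mass.
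\end{proof}

\section{An open set of exponents}\label{sec_open}

\begin{proposition}\label{prop_open}
Let $\alpha\in(0,1)$. There are $d_*\ge1$, a smooth function $\tau_*$ on $I$ and $\varepsilon>0$ such that $(d_*,\tau_*+f)\in\mathcal R$ whenever $\|f\|_{C^{1,\alpha}(I)}\le\varepsilon$.
\end{proposition}

We write $\sigma=1/(p-1)$ and work with logarithmic resistances. For a generator $G$ and real numbers $y_e$, put
$$\mathsf R_p(y)=-\log\Cp_p(G;\lambda(e)e^{-y_e}).$$
This is non-decreasing in $y$, commutes with adding a constant, and is $C^1$ in $(p,y)$ because the minimizer is unique. Let $\pi_e$ be the share of $e$ in the energy of the minimizer, and let $\Delta_e\in[0,1]$ be the drop along $e$. Then $\partial_{y_e}\mathsf R=\pi_e$ and $\partial_p\mathsf R=\sum\pi_e\log(1/\Delta_e)$. No edge carries more than the total current, so $\pi_e\le\Delta_e$. Therefore
\begin{equation}\label{eq_entropy}
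0\le\partial_p\mathsf R\le\log\#\{\text{edges of }G\}.
\end{equation}

\subsection*{Three generators}

Each generator below has a \emph{reference value} of $\mathsf R_p$, obtained by setting all its parameters and all $y_e$ to zero. This is a smooth function of $p$, which we subtract.

The \emph{payment} is a path with weights $1,2e^{-w_1},4e^{-w_2},1$, where $|w_i|\le1/2$, and with the same label on all edges. It adds a smooth function $\mathsf P_p(w)$ to the value of this label. The functions $h_i(p)=\partial_{w_i}\mathsf P_p(0)$ are positive and $h_1/h_2=2^\sigma$. So for $c\in I$, the function
$$x=x_c(p)=h_1(p)h_2(c)-h_2(p)h_1(c)$$
satisfies $|x|\asymp|p-c|$. Also, $w\mapsto(\mathsf P_c(w),\partial_p\mathsf P_c(w))$ is a diffeomorphism near $0$, uniformly in $c$.

Let $\theta$ be small, and fix $f$ with $\|f\|_{C^{1,\alpha}}\le\theta^2$. For a \emph{center} $c\in I$ and a \emph{slope} $|v|\le\theta$, we can choose $w=v(h_2(c),-h_1(c))+O(\theta^2)$ such that $\se(p)=\mathsf P_p(w)-f(p)-vx$ and its derivative vanish at $c$. Then $\|\se\|_{C^{1,\alpha}}\lesssim\theta^2$, and so
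\begin{equation}\label{eq_err}
\mathsf P_p(w)-f(p)=vx+\se,\qquad|\se|\lesssim\theta^2|x|^{1+\alpha},\qquad|\partial_p\se|\lesssim\theta^2|x|^\alpha.
\end{equation}
We omit the dependence of $\se$ on $c$ and $v$ from the notation.

The \emph{selector} is a path of $n+2$ edges. Its pole edges have a large integer weight $g'$, and the others have weights $g'e^{-\zeta_l}$, with $|\zeta_l|\le\log g'$. If the pole edges have value $0$ and the others have values $y_l$, it returns
$$\mathsf S_p\big((y_l+\zeta_l)_l\big),\qquad\text{where }\mathsf S_p(y)=\frac1\sigma\log\frac{2+\sum_le^{\sigma y_l}}{n+2}.$$

The \emph{gate} is a Wheatstone bridge with unit weights, placed between two pole edges of weight $g$. Its four arms have the values $a,b,a,b$ in cyclic order, its middle edge has value $z$, and its pole edges have values $a$ and $b$. By symmetry, the bridge alone returns the number $\sH=\sH_p(a,b,z)$ given by
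\begin{equation}\label{eq_H}
e^{-\sH}=\min_{|\xi|\le1}\Big(\tfrac12e^{-a}(1-\xi)^p+\tfrac12e^{-b}(1+\xi)^p+2^{p-2}e^{-z}|\xi|^p\Big).
\end{equation}
The gate returns $\sG=\sG_p(a,b,z)$, where
\begin{equation}\label{eq_G}
e^{\sigma\sG}=(1-\epsilon_p)e^{\sigma\sH}+\epsilon_p\frac{e^{\sigma a}+e^{\sigma b}}2,\qquad\epsilon_p=\frac{2g^{-\sigma}}{2g^{-\sigma}+2^{(p-2)\sigma}}.
\end{equation}

\begin{lemma}\label{lem_gate}
The following hold, with constants that do not depend on $g$ or $z$.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item $\sG$ is symmetric in $a,b$ and lies between them, $|\partial_p\sG|\le C$, and $\partial_z\sG>0$ if $a\ne b$.
\item $\sH$ differs from the median of $a,b,z$ by at most $C$.
\item If $|a-b|\le1$, then $|\partial_a\sG-\partial_b\sG|\le C|a-b|$ and
$$\Big|\sG-\frac{a+b}2\Big|+\partial_z\sG+|\partial_p\sG|\le C|a-b|^{1+\alpha}.$$
\end{enumerate}
\end{lemma}

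\begin{proof}
By translation, take $(a,b)=(\phi,-\phi)$. Letting $z\to\mp\infty$ in \eqref{eq_H} gives the two bounds
\begin{equation}\label{eq_limits}
-\log\cosh\phi\le\sH_p(\phi,-\phi,z)\le\sigma^{-1}\log\cosh(\sigma\phi),
\end{equation}
which are attained in these limits. The minimizer $\xi$ is non-zero if $\phi\ne0$. With \eqref{eq_entropy}, this gives (1). For (2), note that at least two of $1-\xi$, $1+\xi$, $|\xi|$ are at least $1/2$, while any one of them can be made zero.

For (3), the minimizer lies between $0$ and the minimizer for $z=+\infty$, so $|\xi|\lesssim|\phi|$. Its first order condition gives $e^{-z}|\xi|^{p-1}\lesssim|\phi|$. Differentiating \eqref{eq_H} at fixed $\xi$, we get
$$|\partial_a\sH-\partial_b\sH|\lesssim|\phi|,\qquad\partial_z\sH\lesssim\phi^2,\qquad|\partial_p\sH|\lesssim\phi^2+|\phi|\,\big|\xi\log|\xi|\big|\lesssim|\phi|^{1+\alpha}.$$
In the last bound, the terms linear in $\xi$ cancel up to $O(|\phi\xi|)$. Now use \eqref{eq_G} and \eqref{eq_limits}, noting that $\partial_p\epsilon_p$ is bounded uniformly in $g$.
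\end{proof}

A \emph{step} consists of three consecutive levels of the cascade, which use a payment, a selector and a gate, in this order. A selector or a gate is \emph{idle} if all its edges have the same label and all $\zeta_l=0$. It then returns the value of that label.

Let $\mathsf R^0_p$ be the sum of the three reference values. To each state $s$ at the start of a step we shall give a function $y_s$ on $I$, its \emph{value}. If $s$ is at level $3j$, we put
\begin{equation}\label{eq_cp}
c_p(s)=\exp\big(-y_s(p)+j(\mathsf R^0_p+f(p))\big).
\end{equation}
At the other two levels, $c_p$ is defined by (C1). One state, the \emph{root}, will have value $0$. We use three kinds of steps. By \eqref{eq_err}, condition (C1) for each is the stated relation between $y_s$ and the values at the start of the next step.
\begin{itemize}[itemsep=0pt]
\item A \emph{plain step} with slope $v$ has both selector and gate idle: $y_s=y+vx+\se$.
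\item A \emph{gate step} has slope $0$ and an idle selector, and the middle edge leads to the root: $y_s=\sG_p(a,b,0)+\se$.
\item A \emph{selection step} has slope $0$ and an idle gate, and the pole edges of the selector lead to the root: $y_s=\mathsf S_p((y_l+\zeta_l)_l)+\se$.
\end{itemize}
Our task is to arrange the steps so that these relations have a bounded solution.

\subsection*{Blocks}

Fix a center $c$. Let $\Lambda=21$, let $K$ be a large integer, and put
$$T=\Lambda K,\qquad\theta_i=\frac{T}{T-1}\,\theta\Lambda^{-i},\qquad\phi_i=\theta K^ix.$$
We define \emph{blocks} of order $i\ge0$ and slope $v$, where $|v|\le\sum_{k>i}\theta_k$. A block of order $0$ is a plain step with slope $v$. A block of order $i\ge1$ starts with a block of order $i-1$ and slope $v$, followed by a gate step. The edges $a$ and $b$ of the gate then lead to $T-1$ consecutive blocks of order $i-1$, with slopes $v+\theta_i$ and $v-\theta_i$ respectively. Both branches end in the same state. If that state has value $y$, then the block starts with the value
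\begin{equation}\label{eq_block}
\sB_i^v(y)=\sB_{i-1}^v\Big(\sG_p\big((\sB_{i-1}^{v+\theta_i})^{T-1}(y),(\sB_{i-1}^{v-\theta_i})^{T-1}(y),0\big)+\se\Big).
\end{equation}
We have $0\le\partial_y\sB_i^v\le1$. Each route through the block has $T^i$ plain steps. Along it, the slope $v$ contributes $V_i=T^ivx$, and $|V_i|\le|\phi_i|/10$. In the two branches, the slopes $\pm\theta_i$ contribute exactly $\pm\phi_i$.

\begin{lemma}\label{lem_near}
There are $C_1\ge1$ and $\phi_*\in(0,1/3)$, independent of $K$, $g$ and $\theta$, with $C_1\phi_*^\alpha\le1/(10\Lambda^2)$, such that the following holds if $K^\alpha\ge4\Lambda$. Whenever $|\phi_i|\le\phi_*$, we have for all $y$,
\begin{gather*}
|\sB_i^v(y)-y-V_i|\le C_1|\phi_i|^{1+\alpha},\qquad1-\partial_y\sB_i^v\le C_1|\phi_i|^{1+\alpha},\\
|\partial_p\sB^v_i-\partial_pV_i|\le C_1\theta K^i|\phi_i|^\alpha.
\end{gather*}
\end{lemma}

\begin{proof}
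For $i=0$ this is \eqref{eq_err}. Assume it for $i-1$. Since $TK^{-1-\alpha}\le1/4$, the errors of $T$ blocks of order $i-1$ add up to at most one quarter of each claimed bound. In particular, the inputs of the gate in \eqref{eq_block} satisfy $|a-b|\le3|\phi_i|$. By Lemma \ref{lem_gate} (3) and \eqref{eq_err}, the gate step adds at most $C|\phi_i|^{1+\alpha}$ to the first two errors.

For the third, apply the chain rule. The main terms have total size at most $C\theta K^i$, and they are multiplied by factors $\partial_y$ whose product is $1-O(|\phi_i|)$. The terms $\pm\partial_p\phi_i$ from the two branches cancel up to $|\partial_a\sG-\partial_b\sG|\,|\partial_p\phi_i|\lesssim\theta K^i|\phi_i|$. Finally, $|\partial_p\sG|+|\partial_p\se|\lesssim\theta K^i|\phi_i|^\alpha$. The constants here do not depend on $C_1$ as long as $C_1\phi_*^\alpha\le1$. So we choose $C_1$ large and then $\phi_*$ small.
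\end{proof}

We now fix $K$, then $g$, then $\theta$. Take $K$ so large that $K^\alpha\ge4\Lambda$ and $K\phi_*\ge2C+10$, with $C$ from Lemma \ref{lem_gate} (2). By \eqref{eq_limits} and \eqref{eq_G}, for large $g$ there is $C_2$ such that, whenever $\phi_*\le|\phi|\le K\phi_*$,
\begin{equation}\label{eq_sign}
\sG_p(y+\phi,y-\phi,0)\le y\ \text{ if }y\ge C_2,\qquad\sG_p(y+\phi,y-\phi,0)\ge y\ \text{ if }y\le-C_2.
\end{equation}
Increasing $g$, we may also assume that $|\sG-\sH|\le1$ when $|a-b|\le4TK$. Take $\theta$ so small that $|\phi_0|\le\phi_*$ and $|\se|\le\phi_*/(10\Lambda)$ on $I$. From here on, constants may depend on $K$, $g$ and $\theta$.

\begin{lemma}\label{lem_far}
For all $i$, $v$, $y$ and $p$, the values of all states inside the block are at most $|y|+C$ in absolute value, and $|\partial_p\sB_i^v|\le CK^i(1+|y|)$. Moreover, let $p\ne c$, and let $k$ be the least index with $|\phi_k|>\phi_*$. If $i>k$ and $n_i=T^{i-k-1}$, then for a constant $\kappa>0$,
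$$|\sB_i^v(y)|\le\max\{|y|-n_i,C\},\qquad\partial_y\sB_i^v(y)\le(1-\kappa)^{n_i-|y|-1}.$$
\end{lemma}

\begin{proof}
For $p=c$, all values equal $y$ and Lemma \ref{lem_near} applies. So let $p\ne c$. Then $k\ge1$ and $\phi_*<|\phi_k|\le K\phi_*$.

In a block of order $k$, the errors of the $T$ sub-blocks add up to at most $|\phi_k|/(10\Lambda)$, by Lemma \ref{lem_near}. The same bound holds for $|\se|$. Hence $|\sB_k^v(y)-y|\le2|\phi_k|$, and the two inputs of the gate differ by at least $\phi_*$. By \eqref{eq_sign} and monotonicity,
$$\sB^v_k(y)\le y+V_k+\frac{|\phi_k|}{5\Lambda}\qquad\text{for }y\ge C.$$

Consider a block of order $k+1$ with $y$ larger than a suitable constant. Then the last bound applies to all its sub-blocks, and the errors add up to at most $|\phi_{k+1}|/5$. The inputs of its gate are positive and differ by at most $4TK$. By Lemma \ref{lem_gate} (2), the gate returns the smaller input, up to an error $C+1$. That input comes from the branch in which the extra slope contributes $-|\phi_{k+1}|$. Thus
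$$\sB^v_{k+1}(y)\le y-\tfrac7{10}|\phi_{k+1}|+C+2\le y-2.$$
Symmetrically, $\sB_{k+1}^v(y)\ge y+2$ for very negative $y$. Since $|\sB^v_{k+1}(y)-y|$ is bounded, we conclude that $|\sB^v_{k+1}(y)|\le\max\{|y|-2,C_3\}$.

For $|y|\le C_3+1$, the gates of the sub-blocks of order $k$ have bounded inputs that differ by at least $\phi_*$. So $\partial_z\sG\ge\kappa$ there, by compactness, and $\partial_y\sB_{k+1}^v\le1-\kappa$. For all $y$, we have $|\partial_p\sB_{k}^v|+|\partial_p\sB_{k+1}^v|\le CK^k$, because these blocks consist of boundedly many gate steps and blocks of order $k-1$.

A block of order $i>k$ consists of $n_i$ layers of blocks of order $k+1$, with at most one gate step between consecutive layers. A gate step increases the largest absolute value by at most $1$. So after $j$ layers, counted from the end, all values are at most $\max\{|y|-j,C_3+1\}$ in absolute value. Each layer with $j\ge|y|$ therefore contracts by the factor $1-\kappa$. This gives the last two assertions, and also $|\partial_p\sB^v_i|\le CK^k(|y|+1+1/\kappa)$. For $i<k$, the bound on $\partial_p\sB_i^v$ follows from Lemma \ref{lem_near}.

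Finally, the value of a state inside the block is obtained from $y$ by applying a final part of a block of order $j$, for $j=i,i-1,\dots,1$. Each such part consists of at most $T$ blocks of order $j-1$ and at most one gate step, which is applied after one of these blocks. For $j>k+1$, it does not increase $\max\{|y|,C\}$. For $j\le k+1$, it changes the value by at most $C|\phi_j|$, and these changes have a bounded sum.
\end{proof}

\subsection*{Refining the center}

\begin{proof}[Proof of Proposition \ref{prop_open}]
Let $R$ be large. The constants below do not depend on $R$ or $f$. By Lemmas \ref{lem_near} and \ref{lem_far}, there is $\varepsilon_1>0$ such that, for the block $\sB=\sB_j^0$ with center $c$ and for $|y|\le4R$,
\begin{align}
&|\sB(y)|\le|y|+C,\quad|\partial_p\sB|\le CRK^j&&\text{for all }p\in I,\label{eq_B1}\\
&|\sB(y)-y|\le1,\quad\partial_y\sB\ge1/2&&\text{if }|p-c|\le\varepsilon_1K^{-j},\label{eq_B2}\\
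&|\sB(y)|\le C,\quad\partial_y\sB\le e^{-R}&&\text{if }|p-c|\ge R^2K^{-j}.\label{eq_B3}
\end{align}
In the last case we used that $n_j\ge K^{j-k-1}\gtrsim R^2$.

We build a tree. Each node $\nu$ has an order $j_\nu$, a center $c_\nu\in I$, and a window
$$I_\nu=\{p\in I:|p-c_\nu|\le2R^2K^{-j_\nu}\}.$$
The root $o$ has any center, and $j_o$ is the largest integer with $2R^2K^{-j_o}\ge|I|$. Thus $I_o=I$. Fix $l$ with $R^6\le K^l<KR^6$, and let $n=\lceil8R^2K^l/\varepsilon_1\rceil$. Each node $\nu$ has $n$ children, of order $j_\nu+l$, whose centers are equally spaced in $I_\nu$. The spacing is comparable to $K^{-j_\nu-l}$, and at most $\varepsilon_1K^{-j_\nu-l}$.

At a node $\nu\ne o$, we run a block $\sB_\nu$ with order $j_\nu$, center $c_\nu$ and slope $0$. We then run a selection step with center $c_\nu$, whose $n$ inner edges lead to the children of $\nu$. The root state is the start of the selection step of $o$. Let $Y_\nu$ be the value at the start of the selection step of $\nu$. We need bounded functions $Y_\nu$ and numbers $|\zeta_\nu|\le2R$ such that
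\begin{equation}\label{eq_system}
Y_\nu=\se+\mathsf S_p\Big(\big(\sB_{\nu'}(Y_{\nu'})+\zeta_{\nu'}\big)_{\nu'}\Big),\qquad Y_o=0,
\end{equation}
where $\nu'$ runs over the children of $\nu$. We find them as a fixed point in the compact convex set
$$\mathcal K=\prod_{\nu\ne o}\big\{Y\in C(I):|Y|\le4R,\ \Lip Y\le R^{11}K^{j_\nu}\big\}.$$

Let $(Y_\nu)\in\mathcal K$. Starting from $Z_o=0$, we define \emph{targets} $Z_\nu\in C(I)$ such that, for $\nu\ne o$,
\begin{equation}\label{eq_target}
|Z_\nu-R|\le R/10,\qquad\Lip Z_\nu\le R^4K^{j_\nu}.
\end{equation}
Suppose that $Z_\nu$ is defined, and put $j=j_\nu+l$. For each child $\nu'$, let
$$\zeta_{\nu'}=Z_\nu(c_{\nu'})-R+(c_{\nu'}-1)\log(n+2),$$
so that $|\zeta_{\nu'}|\le R+C\log R$. Let $\chi_{\nu'}$ equal $1$ for $|p-c_{\nu'}|\le R^2K^{-j}$, vanish outside $I_{\nu'}$, and be linear in between. For $p\in I$ and $|\delta-R|\le R/10$, put
$$\Xi(p,\delta)=\se+\mathsf S_p\Big(\big(\sB_{\nu'}(\chi_{\nu'}\delta+(1-\chi_{\nu'})Y_{\nu'})+\zeta_{\nu'}\big)_{\nu'}\Big).$$
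By \eqref{eq_B3}, the derivative $\partial_y\sB_{\nu'}$ is at most $e^{-R}$ wherever $\chi_{\nu'}<1$. With \eqref{eq_entropy} and \eqref{eq_B1}, this gives
\begin{equation}\label{eq_Xi}
|\Xi|\le3R,\qquad0\le\partial_\delta\Xi\le1,\qquad\Lip\Xi(\cdot,\delta)\le CRK^j.
\end{equation}

Let $p\in I_\nu$. We solve $\Xi(p,\delta)=Z_\nu(p)$. Divide each exponential term in $\mathsf S_p$ by $(n+2)e^{\sigma Z_\nu(p)}$, and let $\Sigma(\delta)$ be the sum of the resulting terms over the children. The equation becomes
$$\Sigma(\delta)=e^{-\sigma\se}-\frac{2e^{-\sigma Z_\nu(p)}}{n+2},$$
whose right side is comparable to $1$. At most $CR^2$ children have $\chi_{\nu'}(p)=1$. For them, $\zeta_{\nu'}=Z_\nu(p)-R+\sigma^{-1}\log(n+2)+O(1)$, by \eqref{eq_target} and $K^l\ge R^6$. So each of their terms is at most $Ce^{\sigma(\delta-R)}$ by \eqref{eq_B1}. By \eqref{eq_B2}, the term of the child nearest to $p$ is comparable to $e^{\sigma(\delta-R)}$. All other children together contribute at most $R^Ce^{-4\sigma R/5}$, by \eqref{eq_B3} and $\osc Z_\nu\le R/5$. Hence
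$$e^{\sigma(\delta-R)}\lesssim\Sigma(\delta)\lesssim R^2e^{\sigma(\delta-R)}.$$
Since $\Sigma$ is strictly increasing, there is a unique solution $\delta(p)$, and $|\delta(p)-R|\lesssim\log R$. Near this solution the nearest child carries a share at least $R^{-2}/C$ of the sum, so $\partial_\delta\Xi\gtrsim R^{-2}$ by \eqref{eq_B2}. By \eqref{eq_Xi},
$$\Lip\delta\lesssim R^2\big(RK^j+R^4K^{j-l}\big)\lesssim R^3K^j.$$
Extend $\delta$ to $I$ by its values at the endpoints of $I_\nu$, and set $Z_{\nu'}=\delta$ for every child. Then \eqref{eq_target} holds for the children.

Define $Y'_\nu(p)=\Xi(p,\delta(p))$ for $p\in I$. Then $Y'_\nu=Z_\nu$ on $I_\nu$. By \eqref{eq_Xi}, we have $|Y'_\nu|\le3R$ and $\Lip Y'_\nu\lesssim R^3K^{j_\nu+l}\lesssim R^9K^{j_\nu}$. So $(Y_\nu)\mapsto(Y'_\nu)$ maps $\mathcal K$ into itself. It is continuous, since each $Y'_\nu$ depends continuously on finitely many coordinates. By the Schauder--Tychonoff theorem, it has a fixed point. There $Y_{\nu'}=Z_{\nu'}=\delta$ on $I_{\nu'}$, and hence $\chi_{\nu'}\delta+(1-\chi_{\nu'})Y_{\nu'}=Y_{\nu'}$ on $I$. Also $Y'_o=Z_o=0$ on $I_o=I$. This proves \eqref{eq_system}.

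Take $g'=\lceil e^{2R}\rceil$, and use a copy of all these states at every level $3j$, $j\in\mathbb Z$. Then \eqref{eq_cp} satisfies (C1). For (C2), go from the root to one of its children, continue to the first gate step, return to the root along the middle edge, and repeat. By Lemma \ref{lem_far}, all values are bounded by $4R+C$. The types of the three generators do not depend on $f$. Let $L$ and $N$ be the products of their parameters $L_n$ and $N_n$. By \eqref{eq_cp},
$$\left(\frac{\log N}{\log L},\ \frac{\mathsf R^0+f}{\log L}\right)\in\mathcal R\qquad\text{whenever }\|f\|_{C^{1,\alpha}}\le\theta^2.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_scale}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_scale}]
By Lemma \ref{lem_mix}, the construction in Section \ref{sec_space} and Proposition \ref{prop_energy}, it suffices to show that $(d_h,\beta-d_h)\in\mathcal R$ for each admissible pair.

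Apply \eqref{eq_single} to a path of three edges of weight $g$, with $N=3g$. This gives $\beta_p\equiv p$ for $d_h=1+\log_3g$, and convexity gives it for all $d_h\ge1$. Taking $g=1$ and increasing $d_h$ by Lemma \ref{lem_mix} gives $\beta_p\equiv d_h+p-1$.

Now let $\beta\in C^{1,2\alpha}(I)$, with $0<\alpha<1/2$, satisfy \eqref{eq_strict}, and put $\tau=\beta-d_h$. Take $d_*$, $\tau_*$ and $\varepsilon$ from Proposition \ref{prop_open}. For $t\in(0,1)$, define $(\widetilde d,\widetilde\tau)$ by
$$(d_h,\tau)=(1-t)(\widetilde d,\widetilde\tau)+t(d_*,\tau_*).$$
For small $t$, the pair $(\widetilde d,\widetilde d+\widetilde\tau)$ still satisfies \eqref{eq_strict}. By Proposition \ref{prop_dense}, there is $(\widetilde d,\tau^\sharp)\in\mathcal R$ with $\|\widetilde\tau-\tau^\sharp\|_{C^{1,\alpha}}\le t\varepsilon$. Put $f=(1-t)(\widetilde\tau-\tau^\sharp)/t$. Then $(d_*,\tau_*+f)\in\mathcal R$, and by convexity,
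$$(d_h,\tau)=(1-t)(\widetilde d,\tau^\sharp)+t(d_*,\tau_*+f)\in\mathcal R.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(b)$\Rightarrow$(a): Extending $\beta$ by its tangent lines, we obtain an admissible pair on a compact neighborhood of $I$. Apply Theorem \ref{thm_scale} there, with $k=1$.

(a)$\Rightarrow$(b): We use \cite[Theorems 2.1 and 2.5]{Y3}. Under CC and V$(d_h)$, they apply when the Poincar\'e inequality and the capacity upper bound hold for all $p$ in an open interval $J$. They state in particular that if one of the inequalities in \eqref{eq_range} is an equality at some $p\in J$, then it is an equality on all of $J$. The capacity upper bound follows from CS$(\beta_p)$ by taking $f=1$ on the larger ball. So either $\beta_p\equiv p$, or $\beta_p\equiv d_h+p-1$, or both inequalities are strict on $J$. In the last case, Proposition \ref{prop_nec} shows that $\beta\in C^{1,\alpha}(I)$ for some $\alpha>0$ and that \eqref{eq_strict} holds.
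\end{proof}

\begin{thebibliography}{99}

\bibitem{AES25} R. Anttila, S. Eriksson-Bique and R. Shimizu. Construction of self-similar energy forms and singularity of Sobolev spaces on Laakso-type fractal spaces. arXiv:2503.13258, 2025.

\bibitem{Bar04} M. T. Barlow. Which values of the volume growth and escape time exponent are possible for a graph? \emph{Rev. Mat. Iberoamericana}, 20(1):1--31, 2004.

\bibitem{BBK06} M. T. Barlow, R. F. Bass and T. Kumagai. Stability of parabolic Harnack inequalities on metric measure spaces. \emph{J. Math. Soc. Japan}, 58(2):485--519, 2006.

\bibitem{Bau24} F. Baudoin. Korevaar--Schoen--Sobolev spaces and critical exponents in metric measure spaces. \emph{Ann. Fenn. Math.}, 49(2):487--527, 2024.

\bibitem{CK15} J. Cheeger and B. Kleiner. Inverse limit spaces satisfying a Poincar\'e inequality. \emph{Anal. Geom. Metr. Spaces}, 3:15--39, 2015.

\bibitem{Chr90} M. Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. \emph{Colloq. Math.}, 60/61:601--628, 1990.

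\bibitem{Eri26} S. Eriksson-Bique. On the resistance conjecture. arXiv:2602.05477, 2026.

\bibitem{HPS04} P. E. Herman, R. Peirone and R. S. Strichartz. $p$-energy and $p$-harmonic functions on Sierpinski gasket type fractals. \emph{Potential Anal.}, 20(2):125--148, 2004.

\bibitem{Heu07} Y. Heurteaux. Dimension of measures: the probabilistic approach. \emph{Publ. Mat.}, 51:243--290, 2007.

\bibitem{KS25} N. Kajino and R. Shimizu. $p$-Energy forms on fractals: recent progress. arXiv:2501.09002, 2025.

\bibitem{Laa00} T. J. Laakso. Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality. \emph{Geom. Funct. Anal.}, 10(1):111--123, 2000.

\bibitem{Mur24} M. Murugan. Diffusions and random walks with prescribed sub-Gaussian heat kernel estimates. \emph{Ann. Probab.}, to appear.

\bibitem{Mur26} M. Murugan. Poincar\'e inequalities on generalized Sierpi\'nski carpets. arXiv:2612.16067, 2026.

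\bibitem{MS25} M. Murugan and R. Shimizu. First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet. \emph{Comm. Pure Appl. Math.}, 78(9):1523--1608, 2025.

\bibitem{Sas26} K. Sasaya. Construction of $p$-energy measures associated with strongly local $p$-energy forms. \emph{J. Funct. Anal.}, 291(1):Paper No. 111489, 2026.

\bibitem{Shi25} R. Shimizu. Characterizations of Sobolev functions via Besov-type energy functionals in fractals. \emph{Potential Anal.}, 63(4):2121--2156, 2025.

\bibitem{Y1} M. Yang. $p$-Poincar\'e inequalities and cutoff Sobolev inequalities on metric measure spaces. arXiv:2504.09503, 2025.

\bibitem{Y2} M. Yang. On the dichotomy of $p$-walk dimensions on metric measure spaces. arXiv:2509.08641, 2025.

\bibitem{Y3} M. Yang. On the dichotomy of $p$-walk dimensions on metric measure spaces II. arXiv:2611.02422, 2026.

\end{thebibliography}

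\end{document}
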